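\documentclass[preprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Wall tension of a Bose-Einstein condensate: The complete first quantum correction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the first quantum correction to the hard-wall tension of a three-dimensional Bose-Einstein condensate at zero temperature, without a local-density approximation. The zero-point energy of the inhomogeneous condensate is written as a geometrically convergent series, which is finite once the bulk coupling is renormalized. The tension is $\gamma=\gamma_0(1+c\sqrt{na_s^3}+\dots)$, where $\gamma_0$ is the mean-field value, and we prove that $3.32<c<3.54$. These bounds exclude the coefficient recently obtained from a modified Gross-Pitaevskii equation. They also exclude the exact coefficient of that equation, $8(7-4\ln2)/(5\sqrt\pi)=3.82$, so the local Lee-Huang-Yang term fails at its own order near a wall. We further show that the finite-range correction is linear in the finite-range coupling and can have either sign.
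\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The density of a Bose-Einstein condensate (BEC) falls to zero at a hard wall over a distance set by the healing length. The excess grand potential of this layer per unit area is the wall tension. In the Gross-Pitaevskii (GP) theory it equals~\cite{PS,VS}
\begin{equation}
\gamma_0=\frac{4\sqrt2}{3}P_0\xi,\qquad P_0=\frac{gn^2}{2},\qquad \xi=\frac{\hbar}{\sqrt{2mgn}}.
\label{gamma0}
\end{equation}
Here $n$ is the bulk density, $m$ the atomic mass, $a_s$ the scattering length and $g=4\pi\hbar^2a_s/m$.

Lee, Huang and Yang (LHY) showed that quantum fluctuations (QFs) change the bulk energy by a relative amount of order $\alpha_s^{1/2}$, where $\alpha_s=na_s^3$~\cite{LHY}. Adding their energy at the local density to the GP functional gives a modified GP equation (MGPI)~\cite{FP}. A further gradient term describes the finite range of the interaction (MGPII)~\cite{Fu}. Thanh and Thu~\cite{TT} recently applied both equations to the hard wall. In the notation
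\begin{equation}
\gamma=\gamma_0\left(1+c\,\alpha_s^{1/2}+\dots\right),
\label{defc}
\end{equation}
their result is $c=8/\sqrt\pi=4.51$, or $c=6.92$ if their correction to the pressure prefactor is kept. They also report a finite-range correction that is quadratic in the coupling and always negative.

A local functional is not controlled in this problem. The LHY energy comes from wavelengths of order $\xi$, and the condensate varies on the same scale, so the gradient expansion~\cite{BN} has no small parameter. One needs the zero-point energy of the Bogoliubov modes on the actual profile. In one dimension this was calculated by Reichert \textit{et al.}~\cite{R1} and confirmed by the Bethe ansatz~\cite{R2}. Henkel~\cite{Henkel} extended the one-dimensional calculation to soft walls. In three dimensions, the surface-bound modes were studied in Ref.~\cite{PF}, and the surface energy was calculated for a condensate assumed uniform up to the wall~\cite{SH,Henkel}. That energy diverges logarithmically, and Henkel points out that the assumption is unsatisfactory. To our knowledge the full three-dimensional correction has not been obtained.

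In this work we derive an exact expression for $c$ and prove that $3.32<c<3.54$. Our starting point is the standard loop expansion of the dilute gas~\cite{Andersen}, which we do not rederive from the many-body Hamiltonian. The one-loop term is then treated with no further approximation.

Section~\ref{sec2} gives the condensate wave function and a basis for its fluctuations. Section~\ref{sec3} obtains the wall tension, first from the modified GP equations and then at one loop. Section~\ref{sec4} contains our conclusions.

\section{Wave function of condensate and fluctuation modes}
\label{sec2}

The gas fills the half-space $x>0$ at chemical potential $\mu$, with grand-canonical Hamiltonian
\begin{equation}
\hat K=\int_{x>0}d^3r\left[\hat\Psi^\dagger\Big(-\frac{\hbar^2\nabla^2}{2m}-\mu\Big)\hat\Psi+\frac{g_B}{2}\hat\Psi^{\dagger}\hat\Psi^{\dagger}\hat\Psi\hat\Psi\right]
\end{equation}
and $\hat\Psi=0$ at $x=0$. To one loop, the bare coupling and the bulk chemical potential are~\cite{Andersen}
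\begin{equation}
g_B=g+g^2\!\int\!\frac{d^3p}{(2\pi)^3}\frac{m}{\hbar^2p^2},\qquad
\mu=gn(1+\delta),\qquad \delta=\frac{32\alpha_s^{1/2}}{3\sqrt\pi}.
\label{bulk}
\end{equation}
The GP solution is $\psi_0=\sqrt{\mu/g}\,\tanh(x/\ell)$, with $\ell=\hbar/\sqrt{m\mu}$.

\subsection{Local corrections: MGPI and MGPII equations}

The MGPII equation of Refs.~\cite{Fu,TT} is
\begin{equation}
-\frac{\hbar^2}{2m}\psi''-\mu\psi+g\psi^3+\frac{32ga_s^{3/2}}{3\sqrt\pi}\psi^4+\frac{gb\xi^2}{2}\psi\,(\psi^2)''=0,
\end{equation}
where $b=8\pi\alpha_s(1-r_e/2a_s)$ and $r_e$ is the effective range. The MGPI equation is the case $b=0$. With $\psi=\sqrt n f$ and $\tilde x=x/\xi$, it is the Euler-Lagrange equation of the excess grand potential per unit area,
\begin{align}
\gamma[f]&=2P_0\xi\int_0^\infty d\tilde x\left[(1-bf^2)f'^2+U(f)\right],\label{func}\\
U(f)&=\tfrac12(1-f^2)^2+\delta\left(\tfrac35-f^2+\tfrac25f^5\right).
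\end{align}
The potential $U$ is positive for $0\le f<1$ and has a double zero at $f=1$. For $b<1$, the first integral and the exact wall profile are therefore
\begin{equation}
(1-bf^2)f'^2=U(f),\qquad \tilde x=\int_0^f dr\sqrt{\frac{1-br^2}{U(r)}}.
\label{first}
\end{equation}

\subsection{Quantum fluctuations: an explicit basis}

For the fluctuations we measure lengths in units of $\ell$ and energies in units of $\mu/2$. Let
\begin{equation}
t=\tanh x,\qquad u=1-t^2,\qquad W=4u,\qquad H=-\partial_x^2-2u,
\end{equation}
with the Dirichlet condition at $x=0$. For transverse wave number $k$, put $s=k^2$ and $Z=H+s$. The quadratic part of $\hat K$ has one-body operator $Z+2t^2$ and pairing field $2t^2$. The squared Bogoliubov energies thus form the spectrum of $Z^{1/2}(Z+4-W)Z^{1/2}$.

We do not need to diagonalize this operator, because $H$ is a solvable P\"oschl-Teller operator. Its only bound state on the full line is even and is removed by the wall. A complete set, with $H\phi_q=q^2\phi_q$ and normalized to $\delta(q-q')$, is
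\begin{equation}
\phi_q(x)=\sqrt{\frac{2}{\pi(1+q^2)}}\;{\rm Re}\left[(t-iq)e^{iqx}\right],\qquad q>0.
\end{equation}
All integrals over $q$ below run from $0$ to $\infty$. Direct integration gives
\begin{equation*}
\int_0^{x_0}\!\Big(\phi_q^2-\frac1\pi\Big)dx=\frac{(1-q^2)\sin(2qx_0)/2q-(1+\cos2qx_0)\tanh x_0}{\pi(1+q^2)}.
\end{equation*}
Letting $x_0\to\infty$, the trace of a smooth decaying function of $H$, with its bulk part removed, is
\begin{equation}
\Tr_{\rm w}F(H)=\frac{F(0)}{4}-\frac1\pi\int dq\,\frac{F(q^2)}{1+q^2}.
\label{trw}
\end{equation}

We also need the matrix elements of $u^j$ for $j\ge1$. The Fourier transform of $u^j$ on the full line is
\begin{equation}
\hat u_j(Q)=2\beta_j\prod_{l\ge j}\Big(1+\frac{Q^2}{4l^2}\Big)^{-1},\qquad
\beta_1,\dots,\beta_5=1,\tfrac23,\tfrac8{15},\tfrac{16}{35},\tfrac{128}{315},
\end{equation}
where $\beta_j=\int_0^\infty u^jdx$. Using $tu^j=-(u^j)'/2j$ and $\hat u_{j+1}=\hat u_j\,(Q^2+4j^2)/[2j(2j+1)]$, we find
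\begin{equation}
(u^j)_{qq'}=\frac{1}{2\pi\sqrt{(1+q^2)(1+q'^2)}}\sum_\pm\hat u_j(q\mp q')\left[\frac{1+(q\mp q')^2}{2j+1}\pm qq'\right].
\label{me}
\end{equation}
These elements are all positive, because $\hat u_j$ decreases with $|Q|$. On the diagonal,
\begin{equation}
\rho_j(q)\equiv\pi(u^j)_{qq}=\beta_j-\frac{\beta_{j+1}}{1+q^2}+p_j\,w(q),\qquad w=\frac{\pi q}{\sinh\pi q}.
\label{rho}
\end{equation}
With $y=q^2$, the first four polynomials $p_j$ are
\begin{gather*}
p_1=\tfrac13,\qquad p_2=\tfrac2{15}(1-y),\qquad p_3=\tfrac2{105}(1-3y)(4+y),\\
p_4=\tfrac{16}{315}(1-5y)(1+y/4)(1+y/9).
\end{gather*}

\section{Wall tension}
\label{sec3}

The wall tension is $\gamma=(\Omega+PV)/\mathcal A$, where $\Omega$ is the grand potential, $P$ the bulk pressure and $\mathcal A$ the wall area. The volume $V$ is measured from the plane on which $\hat\Psi$ vanishes. This convention matters: a shift of that plane by $a_s$ changes $\gamma$ at relative order $\alpha_s^{1/2}$.

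\subsection{MGP result: local LHY and finite-range corrections}

Inserting Eq.~(\ref{first}) into Eq.~(\ref{func}) gives, to all orders in $\delta$ and $b$,
\begin{equation}
\gamma_{\rm MGP}=4P_0\xi\int_0^1df\sqrt{(1-bf^2)U(f)}.
\label{quad}
\end{equation}
Expanding, and using $\int_0^1(1-f^5)/(1-f^2)\,df=\frac34+\ln2$, we obtain
\begin{equation}
\frac{\gamma_{\rm MGP}}{\gamma_0}=1+c_{\rm loc}\,\alpha_s^{1/2}-\frac b{10}+O(\delta^2,\delta b,b^2),\qquad
c_{\rm loc}=\frac{8(7-4\ln2)}{5\sqrt\pi}=3.816.
\label{mgp}
\end{equation}
Both corrections differ from those of Ref.~\cite{TT}. There an approximate profile is inserted into an expression that is not stationary, and the factor $1-bf^2$ is left out of the first integral. Equation~(\ref{quad}) decreases strictly with $b$. The finite range therefore lowers the tension if $r_e<2a_s$ and raises it if $r_e>2a_s$.

\subsection{One-loop result: complete QF correction}

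The GP functional is stationary at $\psi_0$, so a change of the profile enters $\Omega$ only at the next order. At fixed $\mu$, the one-loop term consists of the Bogoliubov ground-state energy and the counterterm $\frac12(g_B-g)\int\psi_0^4\,d^3r$. The same structure has been established rigorously for smooth traps in the GP scaling limit~\cite{NT,BSS}. For each transverse wave vector, the wall part of the ground-state energy is
\begin{equation}
\mathcal E(s)=\tfrac12\Tr_{\rm w}\left[\sqrt{Z^{1/2}(Z+4-W)Z^{1/2}}-Z-2+\tfrac12W\right].
\label{Es}
\end{equation}
The wall part of the counterterm is $(8\sqrt s)^{-1}\int_0^\infty(4t^4-4)dx=-2/(3\sqrt s)$. We use a common cutoff $s\le S$ for both terms. Since $d^2k/(2\pi)^2=ds/4\pi$, restoring units gives
\begin{equation}
\gamma=\frac{2\mu^2\ell}{3g}+\frac{\mu I}{8\pi^2\ell^2},\qquad
I=\pi\lim_{S\to\infty}\int_0^Sds\left[\mathcal E(s)-\frac{2}{3\sqrt s}\right].
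\label{I}
\end{equation}
The first term of $\gamma$ is proportional to $\mu^{3/2}$ and equals $\gamma_0(1+3\delta/2)$ to this order. In the second we may set $a_s/\ell=\sqrt{4\pi\alpha_s}$. Hence
\begin{equation}
c=\frac{32+3I}{2\sqrt\pi}.
\label{cI}
\end{equation}

To evaluate $I$, we first introduce the function that Eq.~(\ref{Es}) would contain if $Z$ and $u$ commuted:
\begin{equation}
e(z,u)=\tfrac12\left[\sqrt{z(z+4-4u)}-z-2+2u\right]=\sum_{j\ge0}e_j(z)u^j.
\end{equation}
Put $z=4\sinh^2(\theta/2)$, $\tau=\tanh(\theta/2)$ and $\epsilon=\sqrt{z(z+4)}$, so that $dz=\epsilon\,d\theta$. Then
\begin{equation}
e_0=-e^{-\theta},\qquad e_1=1-\tau,\qquad e_2=-\tau^2/\epsilon,\qquad e_3=-2\tau^3/\epsilon^2 .
\end{equation}

The identity $\sqrt{v}-\sqrt{v'}=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\ln\frac{\omega^2+v}{\omega^2+v'}$ expresses the change of the zero-point energy caused by $W$ as
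\begin{equation}
\frac12\int\frac{d\omega}{2\pi}\ln\det(1-WG),\qquad G=\frac{Z}{Z(Z+4)+\omega^2}.
\end{equation}
Such representations are standard for interface energies in field theory~\cite{Graham}. We expand the logarithm. Its linear term combines with the last term of Eq.~(\ref{Es}) to give $\Tr[u\,e_1(Z)]$. With Eq.~(\ref{trw}) and $z=q^2+s$, we arrive at
\begin{equation}
\mathcal E(s)=\frac{e_0(s)}4+\int\frac{dq}{\pi}\left[\rho_1e_1(z)-\frac{e_0(z)}{1+q^2}\right]-\sum_{j\ge2}\frac1{2j}\int\frac{d\omega}{2\pi}\Tr(WG)^j .
\label{series}
\end{equation}
Every trace is an explicit integral of the kernel~(\ref{me}).

The series converges geometrically. The positive function $tu$ vanishes at the wall and satisfies $(H+4)(tu)=\frac52W\,tu$, so $H+4\ge\frac52W$. Since also $0\le G\le(H+4)^{-1}$,
\begin{equation}
0\le\Tr(WG)^{j+1}\le\tfrac25\Tr(WG)^j
\end{equation}
for all $s$ and $\omega$. Equations~(\ref{I}), (\ref{cI}) and (\ref{series}) are our exact expression for $c$.

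To extract a number, we compare each trace with its \emph{ordered} counterpart $\Tr W^jG^j$. For $j\ge2$,
\begin{equation}
-\frac1{2j}\int\frac{d\omega}{2\pi}\Tr W^jG^j=\int\frac{dq}\pi\,\rho_je_j(z),\qquad e_j<0 .
\end{equation}
The Lieb-Thirring trace inequality~\cite{LT} states that $\Tr(XY)^j\le\Tr X^jY^j$ for positive operators $X,Y$ and integer $j\ge1$. We therefore write
\begin{equation}
I=I_{\rm o}+D_2+D_3-R .
\label{split}
\end{equation}
Here $I_{\rm o}$ is Eq.~(\ref{I}) with the terms $j=2,3$ ordered and the terms $j\ge4$ omitted. The other pieces are nonnegative:
\begin{align}
D_j&=\frac{\pi}{2j}\int_0^\infty\! ds\!\int\frac{d\omega}{2\pi}\left[\Tr W^jG^j-\Tr(WG)^j\right],\\
R&=\sum_{j\ge4}\frac{\pi}{2j}\int_0^\infty\! ds\!\int\frac{d\omega}{2\pi}\Tr(WG)^j .
\end{align}

\subsection{Ordered terms and cancellation of divergences}

In this subsection $\theta$ and $\tau$ are taken at $z=q^2$. Let $F_j(q)=\int_0^Se_j(q^2+s)\,ds$ and $\Theta=\ln(S+q^2)$. Up to terms of order $1/(S+q^2)$, which do not contribute in the limit,
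\begin{align}
F_0&=\theta+\tfrac12e^{-2\theta}-\Theta,& F_1&=2(\Theta-\theta-e^{-\theta}),\nonumber\\
F_2&=\theta+2-2\tau-\Theta,& F_3&=-\tfrac13(1-\tau^3).
\end{align}
In terms of these functions,
\begin{equation}
I_{\rm o}=\lim_{S\to\infty}\left\{\frac\pi4F_0(0)+\int dq\left[\sum_{j=1}^3\rho_jF_j-\frac{F_0}{1+q^2}\right]-\frac{4\pi}3\sqrt S\right\}.
\label{Io}
\end{equation}
Let $\lambda=\ln(2+\sqrt3)/\sqrt3$, and let $\mathcal G$ be Catalan's constant. We use the integrals
\begin{gather}
\int dq\,\{\Theta-\theta,\;e^{-\theta},\;e^{-2\theta},\;1-\tau,\;1-\tau^3\}=\{\pi\sqrt S-4,\;\tfrac43,\;\tfrac8{15},\;2,\;4\},\label{t1}\\
\int dq\,\frac{\{\theta,\;e^{-\theta},\;e^{-2\theta},\;\tau,\;\tau^3\}}{1+q^2}=\left\{\tfrac{8\mathcal G}3,\;1+\tfrac\pi4-\tfrac{3\lambda}2,\;\tfrac73-\tfrac\pi4-\tfrac{3\lambda}2,\;\lambda,\;\tfrac{2-\lambda}3\right\},\label{t2}\\
M_l\equiv\int dq\,q^lw=\frac{2(l+1)!}{\pi^{l+1}}\left(1-2^{-l-2}\right)\zeta(l+2).\label{t3}
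\end{gather}
The algebraic integrands become rational in the variable $e^{-\theta/2}$. For the first entry of Eq.~(\ref{t2}), integrate by parts and use $\arctan(1/q)=2\sum_{l\,{\rm odd}}l^{-1}\sin(l\pi/6)\,e^{-l\theta/2}$. In Eq.~(\ref{t3}), $M_0=M_4=\pi/4$ and $M_2=\pi/8$.

We now insert the three parts of Eq.~(\ref{rho}) into Eq.~(\ref{Io}). The constants $\beta_j$, together with the counterterm, give
\begin{equation}
\left(2\pi-\tfrac{2\pi}3-\tfrac{4\pi}3\right)\sqrt S-\tfrac{32}3+\tfrac{16}3-\tfrac{32}{45}=-\tfrac{272}{45}.
\label{part1}
\end{equation}
In the remaining terms $\Theta$ may be replaced by $\ln S$. The terms with $1/(1+q^2)$, together with $\pi F_0(0)/4$, give
\begin{equation}
-\frac{3\pi}{20}\ln S+\frac{41}{630}+\frac{53\pi}{420}-\frac{8\mathcal G}{15}-\frac{167\lambda}{1260}.
\label{part2}
\end{equation}
For the terms with $w$, let $v(y)=(1+y/4)^{-1/2}$ and
\begin{align*}
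\eta_1(y)&=\frac{1+q^2/2-\theta-e^{-\theta}}{q^3}=\frac12\int_0^1r^2v(r^2y)\,dr,\\
\eta_2(y)&=\frac{\theta-2\tau}{q^3}=\frac14\int_0^1r^2v(r^2y)^3\,dr .
\end{align*}
Integrating the polynomial pieces with Eq.~(\ref{t3}), these terms give
\begin{equation}
\frac{3\pi}{20}\ln S-\frac{47\pi}{280}+J,\qquad J=\int dq\,w\left(q^3\chi_1-q^5\chi_2\right),
\label{part3}
\end{equation}
where $\chi_1=\frac23\eta_1+\frac2{15}\eta_2+\frac1{315}v$ and $\chi_2=\frac2{15}\eta_2+\frac1{105}v$.

The logarithms in Eqs.~(\ref{part2}) and (\ref{part3}) cancel. This removes the divergence found for a uniform condensate~\cite{SH,Henkel}, and it happens because the pairing field vanishes at the wall. The sum of the three parts is
\begin{equation}
I_{\rm o}=-\frac{3767}{630}-\frac\pi{24}-\frac{8\mathcal G}{15}-\frac{167\lambda}{1260}+J=-6.69956+J .
\end{equation}

It remains to bound $J$. Both $\chi_1$ and $\chi_2$ satisfy $\chi''\ge0$ and $\chi'''\le0$ as functions of $y$. With $y_l=M_{l+2}/M_l$, any such function obeys
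\begin{equation}
M_l\,\chi(y_l)\le\int dq\,q^lw\,\chi\le M_l\,\chi(0)-\frac{M_{l+2}^2}{M_{l+4}}\left[\chi(0)-\chi(y_{l+2})\right].
\label{radau}
\end{equation}
The lower bound is Jensen's inequality. The upper bound is the Gauss-Radau rule: $\chi$ lies below the parabola that meets it at $y=0$ and is tangent to it at $y_{l+2}$. The required values are
\begin{gather*}
M_3,M_5,M_7,M_9=0.49500,\ 1.49854,\ 8.49912,\ 77.4991,\\
\chi_1(0),\chi_1(y_3),\chi_1(y_5)=0.12540,\ 0.10181,\ 0.08994,\\
\chi_2(0),\chi_2(y_5),\chi_2(y_7)=0.02063,\ 0.01095,\ 0.00881.
\end{gather*}
The two integrals in $J$ then lie in $(0.0503,0.0528)$ and $(0.0163,0.0200)$, respectively. Thus $0.030<J<0.037$ and
\begin{equation}
-6.670<I_{\rm o}<-6.662 .
\label{b1}
\end{equation}

\subsection{Bounds on the remaining terms}

We begin with $R$. The trace inequality, and $\rho_j\le\rho_4$ for $j\ge4$, give
\begin{equation*}
R\le\int dq\,\rho_4F_*,\qquad F_*=\sum_{j\ge4}|F_j|,
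\end{equation*}
with $S=\infty$. Because $e(z,1)=0$, this sum equals $F_0+F_1+F_2+F_3$:
\begin{equation}
F_*=\tfrac12e^{-2\theta}-2e^{-\theta}+\tfrac53-2\tau+\tfrac13\tau^3 .
\end{equation}
It decreases from $F_*(0)=\frac16$. Equations~(\ref{t1}) and (\ref{t2}) give $\int F_*dq=\frac4{15}$ and
\begin{equation*}
\int dq\,\frac{F_*}{1+q^2}=\frac{5\pi}{24}+\frac{5\lambda}{36}-\frac{11}{18}=0.14899 .
\end{equation*}
The product formula $w=\prod_{l\ge1}(1+y/l^2)^{-1}$ implies $p_4w\le\frac{16}{315}\max(1-5y,0)$. Therefore
\begin{equation}
R\le\frac{16}{35}\cdot\frac4{15}-\frac{128}{315}(0.14899)+\frac{16}{315}\cdot\frac16\cdot\frac{2}{3\sqrt5}<0.064 .
\label{b2}
\end{equation}

We turn to $D_2$ and $D_3$. Let $G_q$ be the value of $G$ on $\phi_q$, and define
\begin{equation}
B_j=\iint dq\,dq'\,(W^{j-1})_{qq'}W_{qq'}\left(G_q^{j/2}-G_{q'}^{j/2}\right)^2 .
\end{equation}
For $j=2$ we have the identity $\Tr W^2G^2-\Tr(WG)^2=B_2/2$. For $j=3$, take $X=W^{1/2}GWG^{1/2}$ and $Y=W^{3/2}G^{3/2}$. The inequality $\Tr(X-Y)^\dagger(X-Y)\ge0$ reads
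\begin{equation*}
\Tr(WG)^3\ge2\Tr G^2W^2GW-\Tr W^3G^3 .
\end{equation*}
After symmetrizing in $q$ and $q'$, this gives
\begin{equation}
\Tr W^3G^3-\Tr(WG)^3\le\iint dq\,dq'\,(W^2)_{qq'}W_{qq'}(G_q^2-G_{q'}^2)(G_q-G_{q'})\le B_3 .
\end{equation}
The last step uses the positivity of Eq.~(\ref{me}) and the arithmetic-geometric mean inequality.

We estimate $B_j$ with a sum rule of Thomas-Reiche-Kuhn type, in the way familiar from spectral bounds~\cite{HS}. Completeness and one integration by parts give
\begin{equation}
\int dq'\,(q'^2-q^2)(W^{j-1})_{qq'}W_{qq'}=\int_0^\infty dx\,(W^{j-1})'\,W'\phi_q^2\le\frac{N_j}{\pi},
\label{sum}
\end{equation}
with constants $N_j$ to be fixed below. The Cauchy-Schwarz inequality gives
\begin{equation}
\int\frac{d\omega}{2\pi}\left(G_q^{j/2}-G_{q'}^{j/2}\right)^2\le(q'^2-q^2)\int_{q^2}^{q'^2}d\sigma\,h_j(\sigma+s),\qquad
h_j(z)=\int\frac{d\omega}{2\pi}\left(\partial_zG^{j/2}\right)^2 .
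\end{equation}
At fixed $\sigma$, we must integrate the summand of Eq.~(\ref{sum}) over $q<\sqrt\sigma<q'$, and count the result twice. The region where both $q$ and $q'$ are below $\sqrt\sigma$ may be added, since it contributes zero by antisymmetry. The $q'$ integral is then the complete sum rule, so the integral over $q$ and $q'$ is at most $N_j\sqrt\sigma/\pi$. Consequently
\begin{equation}
\int_0^\infty\! ds\!\int\frac{d\omega}{2\pi}B_j\le\frac{2N_j}{\pi}\int_0^\infty\! ds\!\int_0^\infty\! d\sigma\,\sqrt\sigma\,h_j(\sigma+s)=\frac{4N_j}{3\pi}\int_0^\infty dz\,z^{3/2}h_j .
\label{Bj}
\end{equation}
From $\partial_zG=(\omega^2-z^2)/(\omega^2+\epsilon^2)^2$ we obtain
\begin{equation}
h_2=\frac{1-2\tau^2+5\tau^4}{32\epsilon^3},\qquad h_3=\frac{9z(3-10\tau^2+35\tau^4)}{1024\,\epsilon^5}.
\end{equation}
With $z=4\tau^2/(1-\tau^2)$, the last integral in Eq.~(\ref{Bj}) equals $7/96$ for $j=2$ and $21/4096$ for $j=3$.

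To fix $N_j$, note that $W'^2=64(u^2-u^3)$ and $(W^2)'W'=512(u^3-u^4)$. By Eq.~(\ref{rho}),
\begin{align}
\rho_2-\rho_3&=\frac2{15}\left[1-\frac4{7(1+y)}+\frac{w}{7}(3+4y+3y^2)\right]\le\frac2{15}\cdot\frac76,\\
\rho_3-\rho_4&=\frac8{105}\left[1-\frac2{3(1+y)}+\frac{w}{108}(4+y)(9+7y+10y^2)\right]\le\frac8{105}\cdot\frac54 .
\end{align}
These two inequalities follow from
\begin{align*}
\frac{31+7y}{w}-6(1+y)(3+4y+3y^2)&\ge2.14\,(y^2-1.5y-2.4)^2,\\
\frac{99+27y}{w}-(1+y)(4+y)(9+7y+10y^2)&\ge0.93\,y\,(y^2-1.25y-10)^2,
\end{align*}
which hold coefficient by coefficient upon inserting $1/w=\sum_{l\ge0}(\pi^2y)^l/(2l+1)!$. We may thus take $N_2=448/45$ and $N_3=1024/21$, and find
\begin{equation}
D_2\le\frac{N_2}{6}\cdot\frac7{96}=\frac{49}{405},\qquad
D_3\le\frac{2N_3}{9}\cdot\frac{21}{4096}=\frac1{18}.
\label{b3}
\end{equation}

All four terms of Eq.~(\ref{split}) are finite, so the limit in Eq.~(\ref{I}) exists. Equations~(\ref{b1}), (\ref{b2}) and (\ref{b3}) give $-6.734<I<-6.485$. By Eq.~(\ref{cI}), our main result is
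\begin{equation}
\boxed{\;\gamma=\gamma_0\left(1+c\,\alpha_s^{1/2}+\dots\right),\qquad 3.32<c<3.54 .\;}
\label{main}
\end{equation}

The correction is a balance of two effects. The increase of the chemical potential contributes $16/\sqrt\pi=9.03$ to $c$. At fixed $\mu$ the QFs lower the tension, because the depleted layer contains less zero-point energy than the bulk.

The local theory underestimates the second effect. It amounts to ordering all traces, replacing $\rho_j$ by $\beta_j$, and dropping the $e_0$ terms of Eq.~(\ref{series}). This gives $I_{\rm loc}=-\frac{64}{15}(\frac34+\ln2)=-6.157$, which reproduces $c_{\rm loc}$ of Eq.~(\ref{mgp}) and lies outside our bounds. The distortion of the modes by the wall therefore matters at the same order as the LHY term.

The one-dimensional gas provides a check that plays no role in the derivation. Its boundary energy per wall is $(\hbar^2n^2/2m)(\frac43\sqrt\Gamma-\frac14\Gamma)$, where $\Gamma$ is the Lieb-Liniger parameter~\cite{R1,R2}. With $\mu=gn(1-\sqrt\Gamma/\pi)$, this means $\mathcal E(0)=2/\pi-1/4=0.387$. A quadrature by hand of the ordered terms $j\le3$ of Eq.~(\ref{series}) gives $\mathcal E(0)\approx0.38$, whereas the local approximation gives $\frac4{3\pi}(\frac12+\ln2)=0.506$.

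\section{Conclusions}
\label{sec4}

We have obtained the complete one-loop correction to the hard-wall tension of a three-dimensional BEC at zero temperature. Our findings are the following.

(i) The correction is finite without any surface counterterm. Its coefficient is given by the convergent series~(\ref{series}) and satisfies $3.32<c<3.54$. At $\alpha_s=10^{-3}$, this term raises the tension by about $11\%$.

(ii) The modified GP equation gives exactly $c_{\rm loc}=3.816$, which is too large by $7\%$ to $15\%$. No improvement in solving that equation can remove the discrepancy.

(iii) Within the MGPII equation, the finite-range correction is $-b\gamma_0/10$ at leading order, and it changes sign at $r_e=2a_s$.

We have not found a closed form for $c$, although the series determines it to any desired accuracy. We have also not calculated the two-loop terms, which in the bulk are of relative order $\alpha_s\ln\alpha_s$ and $\alpha_s$~\cite{Andersen}. Since $b$ is of order $\alpha_s$, these terms will be needed to extract $r_e$ from a measured tension unless $|r_e|\gg a_s$.

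\end{document}
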